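\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\OPT}{\texttt{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\avg}{avg}

\title{Average-Linkage is a $\Theta(n)$-Approximation for Dasgupta's Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Average-Linkage is a standard algorithm for Hierarchical Clustering (HC), and Dasgupta's cost is a standard measure of how well a hierarchy fits pairwise similarities. The approximation ratio of this algorithm for this cost on $n$ datapoints was known to lie between $\Omega(n^{1/3})$ and $n/2$, the latter being a guarantee that every tree satisfies. We show that the ratio is $\Theta(n)$. The lower bound holds however ties are broken, and already for Gaussian similarities between points of a Euclidean space. On unweighted graphs we show that the worst-case ratio is $n^{1-o(1)}$, although it is $o(n)$. We also show that the ratio of Single-Linkage is $\Theta(n/\sqrt{\log n})$, so that in the worst case it is the better of the two algorithms.
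\end{abstract}

\section{Introduction}

Hierarchical Clustering (HC) summarizes a dataset by a rooted binary tree. The datapoints are the leaves, and each internal node stands for the cluster of points below it. In applications the tree is very often computed by \emph{Average-Linkage} \citep{SM58}, which starts from singletons and keeps merging the two clusters whose average pairwise similarity is largest.

To compare such trees, \citet{D16} proposed an objective function. Given similarities $w_{uv}\ge0$ on $n$ datapoints, one seeks a tree $T$ that minimizes
\begin{equation}\label{obj}\tag{\texttt{HC-COST}}
\cost(T)=\sum_{\{u,v\}}w_{uv}\cdot|T_{uv}|,
\end{equation}
where $T_{uv}$ is the smallest cluster of $T$ containing both $u$ and $v$. Top-down algorithms approximate this objective within $O(\sqrt{\log n})$ \citep{CC17,CKMM19}.

Much less has been known about Average-Linkage. \citet{CKMM19} proved that it is optimal on inputs generated from an ultrametric. They also gave graphs on which it loses a factor $\Omega(n^{1/3})$, and this is the best lower bound that we know of. In the other direction, $2\le|T_{uv}|\le n$, so \emph{every} tree is an $\frac n2$-approximation. This leaves open whether Average-Linkage has any nontrivial guarantee for \eqref{obj}.

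\paragraph{Our Contributions.} We close this gap up to a constant factor (Theorem~\ref{thm:main}).
\begin{quote}
\emph{The approximation ratio of Average-Linkage for Dasgupta's cost is $\Theta(n)$, the same order as that of an arbitrary tree.}
\end{quote}
A linear gap is a demanding requirement. The algorithm must leave a constant fraction of the weight to clusters of size $\Omega(n)$, while the optimum pays only $O(1)$ per unit of weight. The optimum must therefore be able to take apart, at almost no cost, clusters that the algorithm regards as tightly connected. Our main tool is a recursive gadget that we call a \emph{weak link}. A weak link on $b$ vertices acts on Average-Linkage like an edge of constant weight, yet it can be severed by removing weight $O(b^{-17/16})$. The exponent being larger than $1$ is what makes the cost of the optimum summable over all scales.

Weak links use weights of very different magnitudes. A second construction shows that the failure of Average-Linkage does not depend on this (Theorem~\ref{thm:unit} and Proposition~\ref{prop:single}).
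\begin{quote}
\emph{On unweighted graphs, the worst-case ratio of Average-Linkage lies between $n/2^{O(\sqrt{\log n\log\log n})}$ and $O(n/\sqrt{\log n})$.}
\end{quote}
The argument for the upper bound also determines the ratio of Single-Linkage on weighted inputs. It is $\Theta(n/\sqrt{\log n})$, which sharpens the $\Omega(n/\log n)$ bound of \citet{CKMM19}.

\paragraph{Further Related Work.} Approximation algorithms for \eqref{obj} were developed by \citet{D16}, \citet{RP16}, \citet{CC17} and \citet{CKMM19}. Average-Linkage does have constant ratios for two maximization objectives, one for similarities \citep{MW17} and one for dissimilarities \citep{CKMM19}. \citet{CCN19} showed that these ratios are no better than $\frac13$ and $\frac23$, and gave algorithms that exceed them. Their instance for similarities arranges the points in rows and columns and steers the algorithm by making one family of edges slightly heavier. We use this device in Section~\ref{sec:instance}. Ratios for the maximization objectives give no bound on the ratio for \eqref{obj}. Gaussian similarities were studied in this context by \citet{CCNY19}.

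\section{Notations and Basics}\label{sec:basics}

\paragraph{Notations.} An instance is a weighted graph, and missing edges have weight $0$. We write $\OPT$ for the minimum of \eqref{obj}. For disjoint sets $X,Y$, let $w(X,Y)$ be the total weight between them and let $\avg(X,Y)=w(X,Y)/(|X||Y|)$. A \emph{run} of Average-Linkage is any sequence of merges, each of which maximizes $\avg$ among the current clusters. For a function $p$ on the vertices, $p(X)=\sum_{x\in X}p(x)$. Logarithms written $\log$ are in base $2$.

\begin{observation}\label{obs:pad}
Adding isolated vertices changes neither $\OPT$ nor the costs of the runs of Average-Linkage, because the algorithm does not touch these vertices while a positive weight joins two different clusters. The same holds for Single-Linkage.
\end{observation}

We predict the behavior of the algorithm through a static certificate. Let $\mathcal L$ be a laminar family of nonempty vertex sets that includes all singletons. The \emph{children} of a member are the maximal members properly contained in it. Two different children of one member are \emph{siblings}; maximal members of $\mathcal L$ have no siblings. We call $\mathcal L$, together with positive numbers $\theta(X)$ for $X\in\mathcal L$, a \emph{plan} if the following hold.
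\begin{itemize}
\item[(P1)] If $X,Y$ are siblings, then $\avg(X,Y)=\theta(X)=\theta(Y)$.
\item[(P2)] If $X\subseteq Y$, then $\theta(X)\ge\theta(Y)$. All maximal members have the same value of $\theta$.
\item[(P3)] If $X,Y$ are disjoint and are not siblings, then $\avg(X,Y)<\max\{\theta(X),\theta(Y)\}$.
\end{itemize}
One should think of $\theta(X)$ as the average similarity at which $X$ is merged into something larger. The next lemma is a form of the classical reducibility property of Average-Linkage \citep[see][]{M83}. Its proof is in Appendix~\ref{app:basics}.

\begin{lemma}\label{lem:plan}
Given a plan, every run of Average-Linkage forms each of its members as a cluster and passes through the partition into its maximal members.
\end{lemma}

\section{Tight Instances with Arbitrary Weights}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every $n\ge2$, some instance on $n$ vertices has $\OPT>0$ and $\cost(T)\ge cn\cdot\OPT$ for every tree $T$ that Average-Linkage can return.
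\end{theorem}

\paragraph{Proof Sketch:} Take $Q$ horizontal and $Q$ vertical paths with $Q$ vertices each, so that $n=2Q^2$. Put a unit edge between each row and each column at the place where they meet, and make the path edges slightly heavier. Average-Linkage then assembles all the paths first, and pays $\Omega(n^2)$ for the unit edges. A good tree instead splits the grid recursively into squares. Splitting a square of side $2^\ell$ cuts weight $O(2^\ell)$, so this tree costs $O(n\sum_\ell2^\ell)=O(n^{3/2})$ and the gap is $\Omega(\sqrt n)$.

To reach a linear gap, we replace each path edge that is cut at side $2^\ell$ by a weak link on about $2^{0.96\ell}$ vertices. These links are small enough to occupy at most half of each path. Severing one of them removes weight $O(2^{-1.02\ell})$, so the sum over $\ell$ now converges. We make no attempt to optimize $c$, and the value obtained is very small.

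\subsection{Weak links}

Let $s_t=2\cdot16^t$ and $F_t=(12/5)^t$.

\begin{lemma}\label{lem:gadget}
For every $t\ge0$ there is a weighted graph $G_t$ on $s_t$ vertices, half of them \emph{left} and half of them \emph{right}, with the following properties.
\begin{enumerate}
\item[(a)] The total weight is at most $3F_ts_t$, and the weight between the two sides is $2^{t+1}$.
\item[(b)] $G_t$ has a plan whose only maximal member is the whole vertex set, with $\theta(G_t)=F_t/s_t$.
\item[(c)] There are nonnegative functions $p$ and $q$, supported on the left and on the right side respectively and each of total mass $F_t$, such that every member $X\ne G_t$ satisfies
\[
\max\{p(X),q(X)\}<\theta(X)|X|.
\]
\end{enumerate}
\end{lemma}

Property (c) says that an outside vertex can be attached to $G_t$ with weights $p$ or $q$ without disturbing its formation. Each step of the recursion multiplies this attachment weight by $12/5$, and the weight between the sides only by $2$.

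\begin{proof}
The graph $G_0$ is one edge of weight $2$. Its endpoints have $\theta=2$, and $p,q$ are unit masses on them.

Given $G_t$, write $s=s_t$ and $F=F_t$. Take two copies $G,G'$ of $G_t$, with functions $p,q$ and $p',q'$. Add a set $L$ of $7s$ new left vertices and a set $R$ of $7s$ new right vertices. The new edges are as follows.
\begin{itemize}
\item Each of $L$ and $R$ is a clique with edge weight $F/s$.
\item Each $u\in L$ has weight $p(x)$ to $x\in G$ and weight $0.9\,p'(x)$ to $x\in G'$.
\item Each $v\in R$ has weight $q'(x)$ to $x\in G'$ and weight $0.9\,q(x)$ to $x\in G$.
\end{itemize}
The result is $G_{t+1}$, on $16s$ vertices.

\emph{Property (a).} No new edge joins the two sides, so the weight between them doubles. The total weight is at most
\[
6Fs+49Fs+14s\cdot1.9F=81.6\,Fs\le3F_{t+1}s_{t+1}.
\]

\emph{Property (b).} Let $A=G\cup L$ and $B=G'\cup R$, each of size $8s$. The new plan consists of the plans of $G$ and $G'$, the new singletons, the sets $A$ and $B$, and the whole vertex set. The new singletons get $\theta=F/s$, and we set
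\[
\theta(A)=\theta(B)=\avg(A,B)=\frac{2\cdot7s\cdot0.9F}{(8s)^2}=\frac{1.575\,F}{8s},
\qquad
\theta(G_{t+1})=\frac{1.2\,F}{8s}.
\]
The children of $A$ are $G$ and the singletons of $L$, and any two of them have average similarity $F/s$. The same holds for $B$. This gives (P1), and (P2) is clear.

For (P3), let $X,Y$ be disjoint members that are not siblings. If both lie in $G$ or both lie in $G'$, we use induction. Up to exchanging $X$ with $Y$ and $A$ with $B$, the remaining cases are these.
\begin{itemize}
\item $X\subsetneq G$ and $Y=\{u\}\subseteq L$. Then $\avg(X,Y)=p(X)/|X|<\theta(X)$ by (c).
\item $X\subseteq G$ and $Y\subseteq B$. Every vertex of $B$ has total weight at most $0.9\,q(X)$ to $X$. Since $q(X)\le\theta(X)|X|$, including for $X=G$, we get $\avg(X,Y)\le0.9\,\theta(X)$.
\item $X=\{u\}\subseteq L$, and $Y$ is $B$ or a singleton of $R$. Then $\avg(X,Y)\le0.9F/(8s)<\theta(X)$.
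\end{itemize}

\emph{Property (c).} The new left function spreads mass $1.5F$ uniformly over $L$, equals $0.9\,p'$ on $G'$, and vanishes elsewhere. Its total mass is $2.4F=F_{t+1}$. A singleton of $L$ has mass $1.5F/(7s)<F/s$. A member $X\subseteq G'$ has mass at most $0.9\,\theta(X)|X|$. The sets $A$ and $B$ have masses $1.5F$ and $0.9F$, both less than $\theta(A)|A|=\theta(B)|B|=1.575F$. All other proper members have mass $0$. The new right function is defined symmetrically from $R$ and $0.9\,q$.
\end{proof}

The \emph{weak link} of size $b=s_t$ is $G_t$ with all weights and all values of $\theta$ multiplied by $8/(F_ts_t)$. We call the members of its plan other than the whole vertex set its \emph{inner members}. We will use three facts about it.
\begin{itemize}
\item[(W1)] Its total weight is at most $24$.
\item[(W2)] The weight between its sides is $8(5/96)^t\le8\cdot2^{-17t/4}$.
\item[(W3)] Every inner member $X$ has $\theta(X)>8/b^2$.
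\end{itemize}
The first two follow from (a) and $(96/5)^4>2^{17}$. For the third, summing (c) over the children of $G_t$ shows that their common value of $\theta$ exceeds $F_t/s_t$ before scaling. Property (P2) extends this to all inner members.

\subsection{Average-Linkage is a tight \texorpdfstring{$\Theta(n)$}{Theta(n)}-approximation}\label{sec:instance}

\paragraph{Construction of the tight instance.} Let $Q=2^k$. We first describe a \emph{line}, which is a graph on $Q$ vertices laid out over the positions $1,\dots,Q$.

A \emph{dyadic interval} is a set of positions of the form $\{i2^j+1,\dots,(i+1)2^j\}$. For $1\le x<Q$, \emph{gap} $x$ lies between positions $x$ and $x+1$. It is the midpoint of exactly one dyadic interval. If that interval has length $2^\ell$, the gap has \emph{level} $\ell$. There are $Q/2^\ell$ gaps of level $\ell$. For $\ell\ge200$ put
\[
t(\ell)=\lfloor6\ell/25\rfloor,\qquad b_\ell=s_{t(\ell)}\le2^{24\ell/25+1}\le2^{\ell-1}.
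\]
The \emph{block} of a gap $x$ of level $\ell\ge200$ is $\{x+1,\dots,x+b_\ell\}$. Blocks are dyadic intervals, so any two are nested or disjoint. Let $S$ be the set of positions that lie in no block. The number of other positions is at most
\[
\sum_{\ell\ge200}\frac{Q}{2^\ell}\,b_\ell\le2Q\sum_{\ell\ge200}2^{-\ell/25}\le2Q\cdot25\cdot2^{-7}<\frac Q2,
\]
so $|S|\ge Q/2$.

Place one vertex at each position of $S$. On each maximal block, place a weak link of the same size as the block. These single vertices and weak links are the \emph{items} of the line. A single vertex counts as both the left side and the right side of its item.

A gap is \emph{exposed} if it lies between two consecutive items. An exposed gap of level $\ell\ge200$ is followed by a weak link of size $b_\ell$, because the maximal block containing its block must start at this very gap. An exposed gap of lower level is followed by a single vertex, because no block starts there.

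At every exposed gap, say of level $\ell$, add a \emph{bundle}. This is a complete bipartite graph between the right side of the preceding item and the left side of the following item, with equal edge weights that sum to
\[
a_\ell=1+1/\ell\in(1,2].
\]
This completes the line.

The instance consists of $Q$ lines called \emph{rows} and $Q$ lines called \emph{columns}, all vertex-disjoint, so $n=2Q^2$. For all $x,y\in S$, a \emph{cross edge} of weight $1$ joins the vertex at position $y$ of row $x$ to the vertex at position $x$ of column $y$.

\begin{lemma}\label{lem:opt}
This instance has $\OPT\le Cn$ for an absolute constant $C$.
\end{lemma}

\begin{lemma}\label{lem:alg}
On this instance, every run of Average-Linkage has cost at least $n^2/128$.
\end{lemma}

Theorem~\ref{thm:main} follows from these two lemmas. For a general $n$, take the largest power of two $Q$ with $2Q^2\le n$ and apply Observation~\ref{obs:pad}.

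\subsection{Analysis (Proof of Theorem~\ref{thm:main})}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
We give every vertex a \emph{home} position in its line. A single vertex has its own position as home. For a weak link on $\{x+1,\dots,x+b\}$, the left side has home $x$ and the right side has home $x+b$.

The edges of a line with both homes equal to $x$ lie in the right side of the item ending at $x$, in the left side of a weak link starting at $x+1$, or in the bundle at gap $x$. By (W1), they weigh at most $24+24+2=50$ in total.

Every other edge of the line is \emph{charged} to an exposed gap, as follows. A gap of level $\ell<200$ is charged with its bundle. A gap of level $\ell\ge200$ is charged with the edges between the two sides of the weak link that follows it. In both cases, the homes of the endpoints lie in the dyadic interval of length $2^\ell$ whose midpoint is that gap. By (W2) and $t(\ell)\ge6\ell/25-1$, the weight charged to a gap of level $\ell$ is at most
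\[
\tau_\ell=\begin{cases}2&\text{if }\ell<200,\\ 2^8\cdot2^{-51\ell/50}&\text{if }\ell\ge200.\end{cases}
\]

Now distribute the vertices over a $Q\times Q$ array. Cell $(x,y)$ receives the vertices of row $x$ with home $y$ and the vertices of column $y$ with home $x$. Each cross edge lies inside its own cell, so the weight inside a cell is at most $101$.

A \emph{dyadic square} is a product of two dyadic intervals of equal length. The vertex sets of the dyadic squares form a laminar family, so some binary tree $T$ has all the nonempty ones as clusters. The edges inside cells contribute at most $101n$ to $\cost(T)$.

An edge charged to a gap of level $\ell$ lies in a dyadic square of side $2^\ell$. Such a square has one gap of level $\ell$ in each of its $2^\ell$ rows and $2^\ell$ columns, so it contains weight at most $2^{\ell+1}\tau_\ell$ of these edges. The squares of a given side partition the $n$ vertices. Hence
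\[
\cost(T)\le\Bigl(101+\sum_{\ell\ge1}2^{\ell+1}\tau_\ell\Bigr)n.
\]
The series converges, since its terms equal $2^9\cdot2^{-\ell/50}$ for $\ell\ge200$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
We exhibit a plan whose maximal members are the $2Q$ lines. It has two kinds of members. The inner members of the weak links keep their values of $\theta$. In addition, every dyadic interval of a line that is a union of items gives an \emph{interval member}. An interval member $X$ of length $2^j$ has $2^j$ vertices, and we set
\[
\theta(X)=a_{j+1}/4^j.
\]

An interval member of length $2^\ell$ that is not an item has its two halves as children. They are joined by one bundle of weight $a_\ell$, which gives (P1). The value $a_{j+1}/4^j$ decreases with $j$, and it is at most $2/b^2$ for a whole weak link of size $b$. Together with (W3), this gives (P2).

For (P3), let $X,Y$ be disjoint members that are not siblings. If they are inner members of the same weak link, Lemma~\ref{lem:gadget} applies. Otherwise, all edges between them come from a single bundle or a single cross edge. Let $a\le2$ be its total weight; if there is no such edge, we are done.

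Put $\sigma(X)=|X|$ for an interval member, and $\sigma(X)=b/2$ for an inner member of a weak link of size $b$. These numbers are powers of two. A bundle is spread evenly over the $b/2$ vertices of any side of a weak link that it touches, so
\[
\avg(X,Y)\le\frac{a}{\sigma(X)\sigma(Y)}.
\]
Assume $\sigma(X)\le\sigma(Y)$. In case of equality, let $X$ be an inner member if one of the two is.

\textbf{Case 1:} $X$ is an inner member of a weak link of size $b$. Then $\avg(X,Y)\le8/b^2<\theta(X)$ by (W3).

\textbf{Case 2:} $X$ is an interval member of length $2^j$ and $\sigma(Y)\ge2^{j+1}$. Then $\avg(X,Y)\le1/4^j<\theta(X)$.

\textbf{Case 3:} Both are interval members of length $2^j$. As they are not siblings, they are joined by a cross edge or by a bundle of level at least $j+2$. Thus $a<a_{j+1}$ and $\avg(X,Y)<\theta(X)$.

We have a plan, so by Lemma~\ref{lem:plan} every run passes through the partition into lines. From then on, every cluster is a union of lines.

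Fix a row $x\in S$. It has cross edges to $|S|\ge Q/2$ different columns. The clusters containing this row are nested, so at most $Q/4$ of these edges lie inside a cluster of at most $Q/4$ lines. Each of the remaining edges, of which there are at least $Q/4$, costs at least $Q^2/4$. Summing over $x\in S$, the cost is at least
\[
\frac Q2\cdot\frac Q4\cdot\frac{Q^2}4=\frac{n^2}{128}.\qedhere
\]
\end{proof}

Gaussian similarities in high dimension can reproduce general instances, a fact used for a similar purpose by \citet{CCNY19}.

\begin{corollary}
Theorem~\ref{thm:main} also holds for similarities of the form $w_{uv}=\exp(-\|z_u-z_v\|_2^2)$ with $z_u\in\mathbb R^n$.
\end{corollary}

\begin{proof}
Add $n^{-2}$ to the similarity of every pair in the instance above, and call the result $w'$. All averages shift by the same amount, so the runs are unchanged. The cost of each tree grows by at most $n/2$.

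For large $M$, the matrix with diagonal entries $M/2$ and off-diagonal entries $\frac12\ln w'_{uv}$ is positive definite. It is thus the Gram matrix of vectors $z_u\in\mathbb R^n$, and these satisfy $\exp(-\|z_u-z_v\|_2^2)=e^{-M}w'_{uv}$. Scaling all similarities changes neither the runs nor the ratio.
\end{proof}

\section{Nearly Tight Instances with Unit Weights}\label{sec:unit}

On an unweighted graph all edges are tied for the first merge, so the output depends on how ties are broken. We give a bad run, and we show that an arbitrarily small perturbation of the weights forces its output.

\begin{theorem}\label{thm:unit}
For every large $n$ there is an unweighted graph on $n$ vertices on which some run of Average-Linkage has ratio at least $n/2^{O(\sqrt{\log n\log\log n})}$. For every $\epsilon\in(0,1]$, its edges can be given weights in $[1,1+\epsilon]$ so that the same bound holds for every run.
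\end{theorem}

\paragraph{Construction of the instance.} A \emph{doubling graph} of order $0$ is a single vertex. A doubling graph of order $\ell$ consists of two disjoint doubling graphs $A,B$ of order $\ell-1$, together with exactly one edge from each vertex of $B$ to some vertex of $A$. In the perturbed version, these new edges have weight $1+\epsilon/\ell$.

The endpoints in $A$ have no influence on Average-Linkage, so we can choose them to help the optimum. The \emph{width} of a linear ordering of the vertices is the largest number of edges between a prefix and its complement.

\begin{lemma}\label{lem:unit-alg}
On a perturbed doubling graph with $N\ge2$ vertices, every run of Average-Linkage costs at least $N^2/2$. On the unweighted graph, some run does.
\end{lemma}

\begin{lemma}\label{lem:unit-opt}
For all integers $r,t\ge1$, some doubling graph of order $rt$ has an ordering of width at most $c_t=r2^r(2r+2)^{t-1}$.
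\end{lemma}

\subsection{Analysis (Proof of Theorem~\ref{thm:unit})}

\begin{proof}[Proof of Lemma~\ref{lem:unit-alg}]
Take as members all the doubling graphs that occur in the recursion. For a member $X$ of order $j$, set $\theta(X)=(1+\frac{\epsilon}{j+1})2^{-j}$. Properties (P1) and (P2) are immediate.

Let $X,Y$ be disjoint members that are not siblings. Let the smallest member containing both have order $\ell$ and halves $A,B$ as above, with $X\subseteq A$ and $Y\subseteq B$. Each vertex of $Y$ has one edge to $A$, so $\avg(X,Y)\le(1+\epsilon/\ell)/|X|$. If $X\ne A$, then $X$ has order at most $\ell-2$, and this bound is less than $\theta(X)$. If $X=A$, then $Y\ne B$, and the bound equals $\theta(B)<\theta(Y)$. This proves (P3).

By Lemma~\ref{lem:plan}, the last merge joins the two halves of the graph, which have $N/2$ edges between them. So the cost is at least $N^2/2$. Finally, there are only finitely many merge sequences, so one of them is a run for arbitrarily small values of $\epsilon$. By continuity it is also a run for $\epsilon=0$.
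\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unit-opt}]
Let $D=r2^r$. A doubling graph of order $r$ has fewer than $D$ edges, which settles $t=1$.

Let $H$ be an ordered doubling graph of order $rt$ and width at most $c_t$, with $m\ge r$ vertices. Choose $r$ disjoint intervals $J_0,\dots,J_{r-1}$ in its ordering, each of length $\lfloor m/r\rfloor\ge m/(2r)$. We build ordered graphs $H=B_0\subseteq B_1\subseteq\dots\subseteq B_r$, where $B_j$ is a doubling graph of order $rt+j$.

To obtain $B_{j+1}$, take a fresh ordered copy $B'_j$ of $B_j$. Split it into $|J_j|$ consecutive chunks, each of size at most $\lceil2^jm/|J_j|\rceil\le D$. Join all vertices of the $i$th chunk to the $i$th vertex of $J_j$, and insert the chunk directly after that vertex in the ordering of $B_j$.

In $B_j$, each copy $B'_i$ with $i<j$ occupies, together with $J_i$, a stretch of the ordering, and these stretches are disjoint. A prefix therefore cuts at most $c_t$ edges of $H$, and it splits at most one stretch. Within that stretch it cuts the edges leaving a prefix of $B'_i$, and the joining edges of at most one chunk. Thus
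\[
\operatorname{width}(B_j)\le c_t+D+\max_{i<j}\operatorname{width}(B_i).
\]
It follows that $B_r$ has width at most $(r+1)(c_t+D)\le(2r+2)c_t=c_{t+1}$.
\end{proof}

To finish, take $r=\lceil\sqrt{\log n\log\log n}\,\rceil$ and $t=\lfloor(\log n)/r\rfloor$. The graph of Lemma~\ref{lem:unit-opt} has $N=2^{rt}$ vertices, with $n/2^r\le N\le n$. Halve its ordering recursively. Every split cuts at most $c_t$ edges, each of weight at most $2$, so $\OPT\le2c_tN\log N$. By Lemma~\ref{lem:unit-alg}, the ratio is at least
\[
\frac{N}{4c_t\log N}\ge\frac{n}{2^{O(r+t\log r)}}=\frac{n}{2^{O(\sqrt{\log n\log\log n})}}.
\]
Observation~\ref{obs:pad} completes the proof of Theorem~\ref{thm:unit}.

\section{Beating Average-Linkage with Single-Linkage}\label{sec:single}

\emph{Single-Linkage} always merges two clusters that are joined by a heaviest remaining edge. It keeps together the connected components of every threshold graph, and this property alone rules out a linear ratio. Average-Linkage has the same property on unweighted graphs, so weights are necessary in Theorem~\ref{thm:main}. The proofs of the next two statements are in Appendix~\ref{app:single}.

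\begin{lemma}\label{lem:components}
Let $H$ be an unweighted graph on $n\ge2$ vertices, and let $T$ be a tree in which every connected component of $H$ is a cluster. Then $T$ is an $n\sqrt{2/\ln n}$-approximation for $H$.
\end{lemma}

\begin{proposition}\label{prop:single}
On unweighted graphs, every run of Average-Linkage has ratio $O(n/\sqrt{\log n})$. On weighted graphs, the worst-case ratio of Single-Linkage is $\Theta(n/\sqrt{\log n})$.
\end{proposition}

\section{Conclusion - Discussion}

For Dasgupta's cost, the worst-case guarantee of Average-Linkage is within a constant factor of the guarantee of an arbitrary tree. Any explanation of its practical success through this objective has to restrict the inputs. Our results show that it is not enough to assume Gaussian similarities in unrestricted dimension, or nearly equal edge weights.

Two questions remain. On unweighted graphs we have determined the exponent of $n$, and we do not know whether the ratio is $n/\mathrm{polylog}(n)$. It would also be interesting to find the ratio for Gaussian similarities in a fixed dimension.

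\appendix

\section{Deferred Proofs of Section~\ref{sec:basics}}\label{app:basics}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
The \emph{parts} of a cluster $P$ are the largest members of the plan contained in $P$, with respect to inclusion. They partition $P$. A member is \emph{complete} if it is contained in a current cluster. Until all members are complete, we maintain the invariant that each cluster either is a member or has parts that are siblings of one another. By (P1), the parts of a cluster $P$ then share one value of $\theta$, which we denote by $\theta(P)$.

Call two clusters a \emph{planned pair} if all their parts are children of one member. By (P1), their average similarity is the common value of $\theta$ of these children. Merging a planned pair preserves the invariant.

Suppose that some member is incomplete. We claim that for every cluster $P$ there is a planned pair with average similarity at least $\theta(P)$. If $P$ is not a maximal member, the parent of its parts is incomplete, and we let $Z$ be a minimal incomplete member contained in that parent. If $P$ is a maximal member, we let $Z$ be any minimal incomplete member. Every child of $Z$ is complete and $Z$ is not, so every child of $Z$ is a part of its cluster. By the invariant, $Z$ is a union of at least two clusters, and any two of these form a planned pair. By (P1) and (P2), their average similarity is at least $\theta(P)$. This proves the claim.

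Now let $P,P'$ be two clusters that do not form a planned pair. No part of $P$ is a sibling of a part of $P'$. The value $\avg(P,P')$ is a convex combination of the averages between their parts, so (P3) gives $\avg(P,P')<\max\{\theta(P),\theta(P')\}$. By the claim, this pair is not a maximizer.

The algorithm therefore merges only planned pairs until all members are complete. At that moment the clusters are the maximal members. A planned merge of children of $Z$ produces a subset of $Z$, so each member is itself a cluster when it first becomes complete.
\end{proof}

\section{Deferred Proofs of Section~\ref{sec:single}}\label{app:single}

\begin{proof}[Proof of Lemma~\ref{lem:components}]
Consider a component with $m\ge2$ vertices and $e$ edges. It contributes at most $em$ to $\cost(T)$. Let $T'$ be the restriction of an optimal tree to this component. Restriction only shrinks clusters, so the component contributes at least $\cost(T')$ to $\OPT$.

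Write $\cost(T')=\sum_{j=0}^{m-1}e_j$, where $e_j$ counts the edges $uv$ with $|T'_{uv}|>j$. We have $e_0=e\ge m-1$. For $j\ge1$, the maximal clusters of size at most $j$ partition the component into at least $m/j$ sets, and $e_j$ counts the edges between these sets. Connectivity gives $e_j\ge m/j-1$, and hence
\[
\cost(T')\ge m\sum_{j=1}^{m-1}\frac1j\ge m\ln m.
\]
At most $mj/2$ edges lie inside these sets, so $e_j\ge e/2$ for $0\le j\le e/m$. Hence $\cost(T')\ge e^2/(2m)$ as well. The geometric mean of the two bounds gives $\cost(T')\ge e\sqrt{(\ln m)/2}$. The ratio on this component is thus at most $m\sqrt{2/\ln m}\le n\sqrt{2/\ln n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
As long as an edge joins two different clusters, Average-Linkage merges two adjacent clusters. Every connected component therefore becomes a cluster, and Lemma~\ref{lem:components} gives the first statement.

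For $\tau\ge0$, let $H_\tau$ be the unweighted graph of the pairs with $w_{uv}>\tau$. The cost of any tree is the integral over $\tau$ of its cost on $H_\tau$. Every component of every $H_\tau$ is a cluster of the Single-Linkage tree. Applying Lemma~\ref{lem:components} for each $\tau$ and integrating gives the upper bound for Single-Linkage.

For the lower bound, let $d=\lceil\sqrt{\log n}\,\rceil$. By Observation~\ref{obs:pad} we may assume that $2d$ divides $n$. Take two paths on $n/2$ vertices each, with edge weight $2$, and cut each path into consecutive segments of $d$ vertices. Join the $i$th segments of the two paths by a complete bipartite graph with unit weights.

Single-Linkage assembles the two paths first, so it pays $n$ for each of the $nd/2$ unit edges. On the other hand, we can recursively halve the sequence of segment pairs, cutting weight $4$ at each split. Each pair has $2d$ vertices and internal weight $O(d^2)$. This gives $\OPT=O(n\log n+nd^2)=O(n\log n)$, so the ratio is $\Omega(n/\sqrt{\log n})$.
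\end{proof}

\end{document}
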